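\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathbb{P}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Real rational quintics via six points and a line]
{Rigid isotopy classes of real rational quintics via six points and a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the rigid isotopy classification of generic rational
curves of degree $5$ in $\RP^2$, which A.~Jaramillo Puentes obtained by means of
dessins. A Cremona transformation turns such a curve into six points and a line.
In the space of these configurations the cuspidal curves form hypersurfaces with
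normal crossings. We count the chambers by counting the intersections of the
hypersurfaces, and these are described by elementary properties of parabolas and
circles. There are $137$ classes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Hilbert's 16th problem concerns the position in $\RP^2$ of the real point set
$\R C$ of a plane curve $C$. The topological type of the pair $(\RP^2,\R C)$ is the
\emph{isotopy type} of $C$. A finer question is whether two curves can be joined by
a family of real curves with the same degree and singularities, that is, by a
\emph{rigid isotopy}. A generic rational quintic is irreducible and has six nodes.
The rigid isotopy classes studied here are the connected components of the space of
real quintics of this kind.

Non-singular quintics were classified by Kharlamov~\cite{Kh}, and an elementary
treatment of rational quartics with real nodes was given by D'Mello~\cite{DM}.
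Itenberg, Mikhalkin and Rau~\cite{IMR} showed that generic rational quintics have
$121$ isotopy types. The rigid isotopy classification is due to Jaramillo
Puentes~\cite{JP}. He projects the curve from a node, proves a decomposition
theorem for nodal dessins by a long case analysis, and then enumerates marked
dessins. We prove his classification without dessins. Let $c$ be the number of
imaginary nodes and $l$ the number of components of the type~I perturbation. The
numbers of classes are
\[
\begin{array}{c|ccccccc}
(c,l)&(0,7)&(0,5)&(2,5)&(0,3)&(2,3)&(4,3)&(6,1)\\ \hline
\text{classes}&36&41&26&16&9&8&1
\end{array}
\]
and Theorems~\ref{thm:M} to~\ref{thm:M6} give a complete invariant in each case.

The proof has two ingredients. The first is the classical quintic Cremona
transformation (see~\cite{Do}), which was applied to real quintics with imaginary
nodes by Biswas and Huisman~\cite{BH}. If all nodes are real, it turns the curve
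into six points of the affine plane, and a node is elliptic or hyperbolic according
as the conic through five of the points is an ellipse or a hyperbola. Projective
configurations of six points were classified in~\cite{FLT,FZ}. The second
ingredient is a counting lemma, adapted from the deletion and restriction argument
of Zaslavsky~\cite{Za} and the Heaviside functions of Varchenko and
Gel'fand~\cite{VG}. It replaces the study of chambers by the study of cuspidal
quintics, which have simple parameter spaces.

Besides classical facts, the enumeration uses only that six points in the plane
have $16$ order types~\cite{AAK}. The paper~\cite{IMR} enters afterwards, when we
determine in which cases the isotopy type is already a complete invariant. We
describe the classes by combinatorial data and do not draw them.

In Section~\ref{s:tools} we set up the two ingredients. Section~\ref{s:real} treats
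curves whose nodes are all real, and Section~\ref{s:im} treats the others. In
Section~\ref{s:final} we state the classification in the terms of~\cite{JP}.

\section{Configurations and walls}\label{s:tools}

\subsection{Invariants of nodal quintics}
Let $C$ be a generic real rational quintic with $h$ hyperbolic, $e$ elliptic and
$c$ imaginary nodes, so that $h+e+c=6$. Orient the immersed circle in $\R C$,
smooth the hyperbolic nodes according to the orientation, and replace each elliptic
node by a small oval. This is the \emph{type~I perturbation} of $C$. It consists of
a pseudoline and $l-1$ ovals. As in~\cite{JP}, we call $C$
\emph{$(M-s)$-perturbable} if $l=7-s$, and \emph{maximally perturbable} if $l=7$.
Let $\sigma$ be the number of imaginary nodes whose two preimages lie in different
halves of the normalization.

The preimages of a hyperbolic node are the ends of a chord of the real circle of
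the normalization. Suppose that no two chords cross. Then the regions between the
chords correspond to those components of the perturbation which do not come from
elliptic nodes, so $l=7-c$. These components, joined by the hyperbolic nodes, form
a tree $T(C)$ rooted at the pseudoline. We write $h_p$ for the degree of the root.

\subsection{The Cremona transformation}
Six points are \emph{in general position} if no three are collinear and no conic
contains all six.

\begin{df}
A \emph{configuration} consists of points $q_1,\dots,q_6\in\CP^2$ in general
position and a line $L$ containing none of them. We write $K_i$ for the conic
through the points $q_j$, $j\ne i$, and $\delta_i$ for the discriminant of
$L\cap K_i$.
\end{df}

\begin{prop}\label{prop:cremona}
Up to projective equivalence, configurations correspond bijectively to irreducible
quintics $C$ with six labelled singular points $p_1,\dots,p_6$, each a node or an
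ordinary cusp. The correspondence respects families and real structures. The line
$L$ is the normalization of $C$, and $L\cap K_i$ is the preimage of $p_i$.
\end{prop}

\begin{proof}
By B\'ezout's theorem the $p_i$ are in general position, so their blow-up is a
smooth cubic surface. The six conics through five of the $p_i$ become disjoint
$(-1)$-curves that miss the strict transform of $C$. Contract them to points $q_i$
of a second plane. The exceptional curve over $p_i$ becomes $K_i$. The strict
transform of $C$ has self-intersection $25-24=1$ and becomes a line. The
construction is symmetric in the two planes. Its inverse takes a line missing the
$q_i$ to a quintic with six double points, each resolved by one blow-up.
\end{proof}

Since $PGL_3(\R)$ is connected, rigid isotopy classes correspond to the connected
components of the space of real configurations with all $\delta_i\neq0$, taken up
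to relabelling and projective equivalence.

The line $p_ip_j$ is transformed into the line $q_iq_j$. Hence $L\cap q_iq_j$ is
the fifth common point of $C$ and $p_ip_j$. Moreover, the direction of $p_ip_j$ at
$p_i$ is the image of $q_j$ under the involution of $K_i$ centred at $q_i$. So, for
real nodes, the pencil of lines through $p_i$ meets the other $p_j$ in the cyclic
order of the $q_j$ on $K_i$.

\begin{lm}\label{lm:indep}
At any configuration at most four of the $\delta_i$ vanish, and those which vanish
have linearly independent differentials.
\end{lm}

\begin{proof}
With $k$ cusps, the dual curve has degree $8-k$. The dual of a rational curve of
degree at most $3$ has degree at most $4$, so $k\le4$.

Parametrize $C$ by a vector $F(z)$ of polynomials of degree $5$, with a chosen cusp
at $z=0$ and no cusp at $z=\infty$. Then $F'(0)=aF(0)$ for some $a$, so
$G=(F'-aF)/z$ is polynomial. To first order in $\varepsilon$, the curve
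$F+\varepsilon G$ is given by $F(z+\varepsilon/z)$. Near the other cusps this is a
reparametrization. Near $z=0$, up to reparametrization, it changes the local form
$(w^2,w^3)$ to $(w^2+2b\varepsilon,\,w^3+3b\varepsilon w)$ with $b\ne0$, whose
double point has preimages $w^2=-3b\varepsilon$. So the discriminant of the chosen
cusp has non-zero derivative in $\varepsilon$, and those of the other cusps have
zero derivative.
\end{proof}

In particular, imaginary cusps occur in real codimension $2$. We ignore them from
now on.

\subsection{Chambers and strata}
Let $W_1,\dots,W_n$ be closed co-oriented hypersurfaces with normal crossings in a
manifold $X$. A \emph{wall} is a component of some $W_i$, and a \emph{chamber} is a
component of $X\setminus\bigcup W_i$. A \emph{$k$-fold stratum} is a component of
the intersection of $k$ of the $W_i$; the $0$-fold strata are the components of
$X$. All our spaces are semi-algebraic, so there are finitely many strata.

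\begin{lm}\label{lm:count}
Suppose that the components of $X$ are simply connected and that every
intersection of walls is connected or empty. Then:
\begin{enumerate}
\item[(a)] any two chambers in one component of $X$ are separated by a wall;
\item[(b)] a group acting on $X$ and permuting the co-oriented hypersurfaces has as
many orbits of chambers as orbits of strata.
\end{enumerate}
\end{lm}

\begin{proof}
Each wall $W$ divides its component of $X$ into two sides. Let $f_W$ be the
indicator function of the positive side. To a stratum attach the function which, on
its component of $X$, is the product of the $f_W$ over the walls containing it, and
which is zero elsewhere. We claim that these functions form a basis of the space of
real functions on the set of chambers. This gives (a). It also gives (b), because
the group permutes two bases of one vector space, and for each of them the number
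of orbits is the dimension of the space of invariants.

We prove the claim by induction on the number of walls, using only that the walls
are separating and have connected intersections. Remove a wall $W$, and call the
resulting chambers coarse. The traces of the other walls on $W$ satisfy the same
hypotheses. By (a) for these traces, a coarse chamber meets $W$ in a connected set
or not at all, and in the first case $W$ cuts it into exactly two chambers. Taking
the jump of a function across $W$ therefore gives an exact sequence
\[
0\to\R^{\{\text{coarse chambers}\}}\to\R^{\{\text{chambers}\}}
\to\R^{\{\text{chambers of }W\}}\to0 .
\]
By induction, the products without the factor $f_W$ form a basis of the kernel, and
the jumps of the other products form a basis of the quotient.
\end{proof}

\section{Six real points}\label{s:real}

Suppose that $c=0$, and take $L$ as the line at infinity. Let $X$ be the space of
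six labelled points of $\R^2$ in general position, modulo affine transformations.
Let $W_i\subset X$ be the set where $K_i$ is a parabola, co-oriented towards the
hyperbolas. On $W_i$ we write $s_i$ for the point at infinity of $K_i$. The rigid
isotopy classes are the $S_6$-orbits of chambers. We verify the hypotheses of
Lemma~\ref{lm:count} and count the orbits of strata.

The \emph{order type} of a point of $X$ is the list of orientations of all triples,
up to a common sign. A stratum is \emph{hexagonal} if the six points are in convex
position. Along a wall in $W_i$, the order of the five points on the parabola $K_i$
is constant up to reversal.

\subsection{Components and walls}
Let $\Delta$ be the determinant whose rows are the values of $(1,x,y,x^2,xy,y^2)$
at the six points. Its sign is preserved by affine maps and reversed by odd
permutations.

\begin{prop}\label{prop:0}
The components of $X$ are contractible, and each is determined by its order type
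and the sign of $\Delta$. They form $17$ orbits, one of which is hexagonal.
\end{prop}

\begin{proof}
Fix $q_1,\dots,q_4$ as a projective frame. Then $q_5$ varies in a triangle. Next,
$q_6$ varies in a region cut out by $K_6$ and the ten lines through two of
$q_1,\dots,q_5$. These curves have no tangencies, and no triple points other than
the $q_i$, so the regions are discs which move by isotopy. Finally $L$ varies in a
convex polygon of the dual plane. Each region of the ten lines contains at most one
arc of $K_6$. This proves the first assertion.

Up to relabelling there are $16$ order types~\cite{AAK}. An order type admits both
signs of $\Delta$ exactly when it is realized on a conic, that is, on a hyperbola
with the points distributed between the branches as $6+0$, $4+2$, $3+3$ or $5+1$.
In the first three cases, a realization with an axial or central symmetry gives an
odd automorphism of the order type, which exchanges the two components. In the last
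case the five points on one branch form the only convex pentagon. Every
automorphism then acts on it dihedrally and is even, so there are two orbits.
\end{proof}

\begin{prop}\label{prop:1}
There are $29$ orbits of walls, $6$ of which are hexagonal. The hexagonal walls are
obtained by placing six points on a parabola and pushing one of them inside or
outside. Pushing the first point inside gives the same wall as moving it to the
last place and pushing it inside, and there is no other coincidence.
\end{prop}

\begin{proof}
Let $K_6$ be $y=x^2$, with five points of abscissae
$x_i=\tan\theta_i$, where $-\pi/2<\theta_1<\dots<\theta_5<\pi/2$. We may take
$q_6=(0,\eta)$ with $\eta=\pm1$, and only the reflection $x\mapsto-x$ remains. The
point $q_6$ is collinear with $q_i,q_j$ when $x_ix_j=-\eta$. This condition is
linear in the angles, so the walls are convex polytopes.

Let $\eta=1$. The pairs with $\theta_j-\theta_i>\pi/2$ form a Young diagram with
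$a$ rows and $b$ columns, where $a+b\le5$. Every such diagram occurs, by suitably
interleaving the first $a$ numbers $\theta_i+\pi/2$ with the last $b$ numbers
$\theta_j$. There are $1+1+2+4+8=16$ diagrams, and $4$ are symmetric. This gives
$10$ orbits.

Let $\eta=-1$. The pairs with $\theta_i+\theta_j>\pi/2$ form a graph without
isolated vertices on the last $a$ indices. Such a graph is encoded by the signs of
the numbers $\theta_i-\pi/4$, listed by increasing absolute value; the first sign
is immaterial and the last is positive. So there are $g_a=1,0,1,2,4,8$ graphs for
$a=0,\dots,5$. Independently, the pairs with $\theta_i+\theta_j<-\pi/2$ form such a
graph on the first $b$ indices. There are $\sum_{a+b\le5}g_ag_b=36$ possibilities,
and $2$ are symmetric. This gives $19$ orbits.

If the hexagon is convex and $q_6$ comes after the first $j$ points, where
$0\le j\le5$, then the diagram is the rectangle $j\times(5-j)$, or the two graphs
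are complete on the first $j$ and the last $5-j$ indices. Only the two empty
rectangles coincide. These $5+6$ polytopes form $3+3$ orbits.
\end{proof}

\subsection{Two parabolas}
If a conic is circumscribed about a convex polygon, we say that its arc between two
consecutive vertices lies \emph{over} the side joining them.

\begin{prop}\label{prop:2}
A stratum of $W_1\cap W_2$ is determined by its order type and the orders of the
points on $K_1$ and $K_2$. There are $31$ orbits of $2$-fold strata. Of these, $16$
are hexagonal, and in the other $15$ the convex hull is a pentagon.
\end{prop}

\begin{proof}
Choose coordinates in which $K_1$ has a vertical axis and the abscissae of the four
common points have sum zero. These abscissae can be written as
$\pm\alpha\pm\beta\pm\gamma$ with an even number of minus signs. The absolute
values of $\alpha,\beta,\gamma$ are distinct. They are non-zero, since otherwise
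two chords would be parallel and the second parabola would degenerate. After an
affine change, $0<\alpha<\beta<\gamma$, and the common points are
\[
(\pm\alpha\pm\beta\pm\gamma,\ \pm\alpha^{-1}\pm\beta^{-1}\pm\gamma^{-1})
\]
with the following signs in both coordinates:
\[
P=(+,-,-),\quad Q=(+,+,+),\quad R=(-,-,+),\quad S=(-,+,-).
\]
The parabolas are
\[
K_1:\ x^2=\alpha^2+\beta^2+\gamma^2+2\alpha\beta\gamma\,y,\qquad
K_2:\ y^2=\alpha^{-2}+\beta^{-2}+\gamma^{-2}+\frac{2x}{\alpha\beta\gamma}.
\]
The parameter $(\alpha:\beta:\gamma)$ ranges over a triangle. We have $y_Q>0$, and
each of the conditions $y_P>0$, $y_P<0$ defines a non-empty connected set of
parameters, being linear in the reciprocals. The reflection $x\leftrightarrow y$
exchanges $K_1$ with $K_2$ and $P$ with $R$.

The quadrilateral $PQRS$ is convex. The parabola $K_1$ is unbounded over $PQ$, and
$K_2$ is unbounded over $QR$. Since they cross at each vertex, $K_1$ is the outer
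curve over $PQ$ and $RS$, and $K_2$ is the outer curve over $QR$ and $SP$. The
vertices and the point at infinity cut each parabola into five arcs.

The points $u=q_2\in K_1$ and $v=q_1\in K_2$ are arbitrary, provided that the line
$uv$ contains no vertex. The orders on the two parabolas determine the names of the
vertices and the arcs containing $u$ and $v$. We fix these arcs, show that each
order type is realized by a connected set, and count up to the reflection.

\emph{Case 1: opposite sides.} The hexagon is always convex. There are $6$ pairs of
arcs, forming $3$ orbits.

\emph{Case 2: adjacent sides, inner arcs.} The six points lie on the boundary of
the intersection of two convex sets, so the hexagon is convex. There are $4$ pairs
of arcs, forming $3$ orbits.

\emph{Case 3: adjacent sides, outer arcs.} There are $9$ pairs of arcs, forming $6$
orbits. Let $V$ be the common vertex of the two sides. The line $uv$ can contain no
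vertex but $V$. The interior angle of the hexagon at $V$ increases as $u$ or $v$
moves along its arc towards $V$. So, for fixed parameters, the set where this angle
is less than $\pi$ is connected, and it is non-empty if and only if the angle is
less than $\pi$ at the far ends of the arcs. The same holds for angles greater than
$\pi$ and the near ends.

At the far ends the angle is less than $\pi$ if one of these ends is a vertex. The
only other case is that of the two unbounded arcs issuing from $Q$, where it equals
$3\pi/2$. At the near ends the angle exceeds $\pi$ if both ends are $V$. It also
does so if $V=Q$, since both limiting directions lie in the first quadrant. Up to
the reflection there remains the case where $V=P$ and $u$ is on the arc from
infinity to $Q$. There we compare the vertical with the tangent to $K_2$ at $P$,
and the angle exceeds $\pi$ if and only if $y_P>0$. We obtain $5$ hexagonal orbits,
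and $6$ orbits in which $V$ is the only interior point.

\emph{Case 4: the same side $VV'$.} By the reflection we may assume that $u$ is on
one of the three outer arcs of $K_1$. The lines from $u$ to the other two vertices
cross the side $VV'$, so each meets the inner arc once. They cut the part of the
inner arc inside the triangle $uVV'$ into three intervals. These exist for every
$u$ and give $9$ orbits, in which $v$ is the only interior point.

Outside the triangle the inner arc has at most one interval ending at $V$ and one
ending at $V'$, and on them the hexagon is convex. The interval at $V$ exists when
the tangent to the inner arc at $V$ points out of the triangle. The positions of
$u$ for which this happens form an interval, possibly empty, at the end of its arc
far from $V$. This interval is non-empty if that end is $V'$. If that end is at
infinity, it is non-empty for $V=P$ exactly when $y_P<0$, and it is empty for
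$V=Q$. We obtain $3\cdot2-1=5$ hexagonal orbits.

In every case we have found connected fibres over a connected set of parameters.
The totals are $3+3+5+5=16$ and $6+9=15$.
\end{proof}

\begin{rem}\label{rem:slopes}
The axes of the two parabolas have slopes $\infty$ and $0$, and the six chords of
$PQRS$ have slopes proportional to $\pm\alpha,\pm\beta,\pm\gamma$. Orient the
plane, and hence $L$, by a fixed triple of the $q_i$. Then the cyclic order of
these eight points of $L$ is constant on each stratum of $W_1\cap W_2$. The
involution of $L$ fixing $s_1$ and $s_2$ permutes the six chord directions.
\end{rem}

\subsection{Three and four parabolas}

\begin{prop}\label{prop:3}
A stratum of $W_1\cap W_2\cap W_3$ is determined by the component of $X$ containing
it and the orders of the points on the three parabolas. There are $14$ orbits of
$3$-fold strata, at most $3$ of which are not hexagonal. Every $4$-fold stratum is
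hexagonal.
\end{prop}

\begin{proof}
The quadratic transformation centred at $p_4,p_5,p_6$ turns $C$ into a quartic with
three real cusps, passing through the new fundamental points $t_4,t_5,t_6$. On $L$
we have $t_4=L\cap q_5q_6$, and similarly for $t_5,t_6$. A further quadratic
transformation, centred at the cusps, would give a conic inscribed in a triangle.
Hence the quartic is projectively the deltoid
\[
D:\ s\longmapsto(x:y:z)=\bigl(s^{-2}:(1-s)^{-2}:1\bigr),
\]
whose cusps $s=0,1,\infty$ are permuted by a symmetry group $S_3$. Conversely, any
three points of $D$ in general position with the cusps give back a quintic. By
B\'ezout's theorem, general position means that the $t_a$ are distinct smooth
points, that no two are collinear with a cusp, and that they are not collinear.

\emph{Step 1: lines through a cusp.} These lines cut out the involutions $-s$,
$2-s$ and $s/(2s-1)$, each of which fixes the other two cusps. Minkowski's question
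mark function (see~\cite{Sa}) is an increasing homeomorphism $\mu$ of $[0,1]$ with
\[
\mu(1-s)=1-\mu(s),\qquad \mu\bigl(s/(1+s)\bigr)=\mu(s)/2 .
\]
Use $\mu$ as a coordinate on the arc $(0,1)$, and transport it to the other two
arcs by $s\mapsto1/(1-s)$. Two points of one arc are never collinear with a cusp.
By the two identities, points with coordinates $u,u'$ on consecutive arcs are
collinear with a cusp exactly when
\[
u+2u'=1\qquad\text{or}\qquad 2u+u'=2 .
\]
So, apart from the collinearity of all three points, the admissible triples form
convex polytopes. Give the pair $(u,u')$ the sign $-$ if $u+2u'<1$, the sign $+$ if
$2u+u'>2$, and the sign $0$ otherwise.

Three points on one arc give one orbit of polytopes. Two points on one arc and one
on the next give an unordered pair of signs, and all $6$ pairs occur for $u'<1/2$.
One point on each arc gives a cyclic word of three signs. Here $-$ cannot be
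followed by $+$, as the shared coordinate would be both less and greater than
$1/2$. A reflection reverses the word and exchanges $+$ with $-$. This leaves the
$5$ orbits
\[
000,\qquad {+}00,\qquad {+}{+}0,\qquad {+}{+}{+},\qquad {+}{-}0,
\]
all realized with coordinates in $\{0.1,\,0.5,\,0.9\}$. In all there are $12$
orbits of polytopes.

\emph{Step 2: collinear triples.} Up to symmetry, a line through three real smooth
points of $D$ is $ax+by=z$ with $a,b>0$. It meets each of the arcs $(-\infty,0)$
and $(1,\infty)$ once and transversally, and it meets $(0,1)$ twice. Conversely,
any two points of $(0,1)$, possibly equal, span such a line. So the collinear
triples form two orbits of connected smooth hypersurfaces, each lying in one
polytope: either there is one point on each arc, or two points lie on $(0,1)$.

A polytope contains at most one of these hypersurfaces. This is clear for the
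second kind. For the first kind, note that the polytope fixes the orders of the
three points by the ratios $x/z$, $y/z$ and $x/y$. The first two orders are
opposite on a line $ax+by=z$ with $a,b>0$, and they agree on the lines obtained
from it by exchanging $z$ with $x$ or with $y$.

Each hypersurface cuts its polytope into two parts, distinguished by the sign of
$\det(t_4,t_5,t_6)$, computed with positive coordinates. Divided by the product of
its diagonal entries, this determinant extends to a continuous non-vanishing
function on $X$, where the images of $p_1,p_2,p_3$ serve as the coordinate
vertices. So the two parts lie in different components of $X$. No symmetry
exchanges them, because the only non-trivial symmetry preserving such a polytope
transposes two cusps and two of the $t_a$. Thus there are $12+2=14$ orbits of
strata.

\emph{Step 3: uniqueness.} The order type and the orders on the parabolas determine
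the three $2$-fold strata containing our stratum. By Remark~\ref{rem:slopes}, these
determine the cyclic order of the points $s_i,t_a$ and the position of each $t_a$
relative to the images of the others under the three involutions. So they determine
the polytope. The component of $X$ then selects one of its parts.

\emph{Step 4: non-hexagonal strata.} By Proposition~\ref{prop:2} the convex hull is
a pentagon. The five points on a parabola are in convex position. Deleting a vertex
of the hull leaves such a set only if the interior point lies in the triangle
formed by this vertex and its neighbours. A point lies in at most two of these
triangles, so there are at most three parabolas.

If there are three, label the hull $q_1q_2q_4q_5q_6$, with $q_3$ in the triangles
at $q_1$ and $q_2$. This fixes the order type, and also the component of $X$,
because $q_3$ is inside $K_3$. Compared with $K_1$, the parabola $K_3$ is the outer
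curve over $q_6q_2$ and $q_4q_5$. Compared with $K_2$, it is the outer curve over
$q_1q_4$ and $q_5q_6$. An unbounded arc is always outer. Hence $K_3$ is unbounded
over $q_1q_2$, while $K_1$ is unbounded over $q_2q_4$ or $q_5q_6$, and $K_2$ over
$q_6q_1$ or $q_4q_5$. These four possibilities form three orbits under $(12)(46)$,
and by Step~3 each gives at most one stratum.
\end{proof}

\begin{prop}\label{prop:4}
An intersection of four walls is connected or empty. There are at least $2$ orbits
of $4$-fold strata.
\end{prop}

\begin{proof}
On $W_1\cap W_2\cap W_3$, the point $p_4$ is a cusp when the line $t_5t_6$ is
tangent to $D$ at a third point $s_4$. By symmetry, let $s_4=r\in(0,1)$. The
tangent is $r^3x+(1-r)^3y=z$, and its other points on $D$ are
\[
w_\pm=1-r\pm\sqrt{1-r+r^2},\qquad -r<w_-<0,\quad 1<w_+<2-r .
\]
So $\{t_5,t_6\}=\{w_-,w_+\}$, and $t_4$ is any point other than
\begin{multline*}
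-w_+<w_-<0<\frac{w_-}{2w_--1}<-w_-<r\\
<2-w_+<\frac{w_+}{2w_+-1}<1<w_+<2-w_-<\infty .
\end{multline*}
This order does not depend on $r$. Hence $W_1\cap\dots\cap W_4$ has
$3\cdot2\cdot12=72$ components. The group $S_4\times S_2$ has order $48$, so they
form at least two orbits.

Two components in the same four walls lie in the same stratum of
$W_1\cap W_2\cap W_3$, hence in the same polytope. This fixes every choice except
the side of $s_4$ on which $t_4$ lies. That side is fixed by the stratum of
$W_1\cap W_4$, by Remark~\ref{rem:slopes}.
\end{proof}

By Lemma~\ref{lm:indep} and Propositions~\ref{prop:0} to~\ref{prop:4}, the space
$X$ satisfies the hypotheses of Lemma~\ref{lm:count}.

\subsection{Convex hexagons}

\begin{df}
Let $\Gamma$ be the graph formed by the cycle $1,2,\dots,6$ and a vertex $J$ joined
to $1,3,5$. A \emph{rooted subtree} of $\Gamma$ is a subtree containing $J$. The
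group $\operatorname{Aut}\Gamma\cong S_3$ acts on rooted subtrees.
\end{df}

A rooted subtree with $h$ edges amounts to a set of disjoint paths in the cycle,
with $h$ vertices in all and with one odd vertex marked on each path. In the
following table they are counted according to the sizes of the paths, the
partitions of $h$ that occur being taken in decreasing lexicographic order. The
last column follows from Burnside's formula.
\[
\begin{array}{c|l|c|c|c}
h&\text{rooted subtrees}&\begin{matrix}\text{fixed by a}\\ \text{reflection}\end{matrix}
&\begin{matrix}\text{fixed by a}\\ \text{rotation}\end{matrix}&\text{orbits}\\ \hline
0&1&1&1&1\\
1&3&1&0&1\\
2&6+3&1&0&2\\
3&9+12+1&2&1&5\\
4&12+12+9+6&1&0&7\\
5&15+12+18+3+9&3&0&11\\
6&18+6+12+6+6+2&0&2&9
\end{array}
\]
There are $36$ orbits.

Let $H$ be the component of $X$ in which $q_1\dots q_6$ is a convex hexagon and
$q_1$ is inside $K_1$. Its stabilizer in $S_6$ consists of the even dihedral
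permutations, so it is $\operatorname{Aut}\Gamma$.

\begin{prop}\label{prop:hex}
There is an equivariant injection from the chambers of $H$ to the rooted subtrees
of $\Gamma$. If $C$ lies in the chamber with subtree $T$, then its chords do not
cross, $p_i$ is hyperbolic exactly for $i\in T$, and $T(C)=T$, the node $p_i$ being
the edge leading from $i$ towards $J$.
\end{prop}

\begin{proof}
As a base point take $q_k=(1+(-1)^k\varepsilon)\exp(k\pi\sqrt{-1}/3)$, with
$\varepsilon>0$ small. Trigonometric interpolation shows that, to first order in
$\varepsilon$, the conic $K_i$ has polar radius $1+\varepsilon g_i(\theta)$, where
\[
g_i(\theta)=(-1)^{i+1}\,\frac{\sin(5\varphi/2)}{\sin(\varphi/2)},
\qquad \varphi=\theta-\frac{i\pi}{3}.
\]
So all $K_i$ are ellipses, and $q_i$ is inside $K_i$ exactly for odd $i$. Move $L$
from infinity towards the side $q_6q_1$, keeping it perpendicular to the direction
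$\theta=\pi/6$. The numbers $g_i(\pi/6)=\cot((2i-1)\pi/12)$ decrease with $i$.
Hence $L$ touches $K_1,\dots,K_6$ in this order, and the intervals which they cut
on $L$ are nested in this order. Label the six walls crossed by the paths $J1$,
$J12$, \dots, $J123456$ of $\Gamma$.

By symmetry there is such a motion for each side of the hexagon. By
Proposition~\ref{prop:1}, the six motions cross all the walls of $H$, and two of
them cross the same wall exactly when the labels agree. So the walls $W_\pi$
correspond to the non-trivial simple paths $\pi$ starting at $J$. Let $U_\pi$ be
the side of $W_\pi$ not containing the base point. One of our motions reaches
$W_\pi$ after crossing only the walls of the initial segments of $\pi$. This has
two consequences.

First, let $\pi'$ be a proper initial segment of $\pi$. The two walls are disjoint,
because two parabolas cannot be unbounded over the same side of their common
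quadrilateral. Thus $W_\pi\subset U_{\pi'}$, while $W_{\pi'}$ misses $U_\pi$, and
so $U_\pi\subset U_{\pi'}$.

Second, suppose that neither of $\pi,\pi'$ is an initial segment of the other, and
that the two walls are disjoint. Then each wall lies on the base side of the other,
so $U_\pi\cap U_{\pi'}=\emptyset$. This applies to distinct paths with the same end
$i$, since their walls are different components of $W_i$.

Therefore the paths $\pi$ such that $U_\pi$ contains a given chamber are closed
under taking initial segments and have distinct ends. They are the paths from $J$
in a rooted subtree $T$, and $T$ determines the chamber by
Lemma~\ref{lm:count}(a). The sign of $\delta_i$ changes exactly on $W_i$, so $p_i$
is hyperbolic exactly for $i\in T$.

Let $\pi,\pi'$ be two of these paths, with ends $i,j$. The set
$U_\pi\cap U_{\pi'}$ is connected, by Lemma~\ref{lm:count}(a) applied to the two
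walls. On it the intervals of $L$ inside $K_i$ and $K_j$ never share an endpoint,
so their relative position is constant. If one path extends the other, they are
nested, as they are during our motion. Otherwise the two walls meet, and near a
common point the intervals are short and disjoint. So the chords do not cross, and
their regions form the tree $T$. The loop of $\R C$ defined by each interval
shrinks to a cusp, hence is contractible. The region $J$ is therefore the
pseudoline.
\end{proof}

\begin{thm}\label{thm:real}
The quintics with $c=0$ form $36$ hexagonal classes and $57$ other classes. The
injection of Proposition~\ref{prop:hex} is a bijection.
\end{thm}

\begin{proof}
We have found the following numbers of orbits of $k$-fold strata.
\[
\begin{array}{l|ccccc}
k&0&1&2&3&4\\ \hline
\text{hexagonal}&1&6&16&14-m&\ge2\\
\text{other}&16&23&15&m\le3&0
\end{array}
\]
By Lemma~\ref{lm:count}(b) there are at least $39-m$ hexagonal classes, and by
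Proposition~\ref{prop:hex} there are at most $36$. So $m=3$, and every rooted
subtree occurs. The second row then has sum $57$.
\end{proof}

\section{Configurations with imaginary points}\label{s:im}

\begin{lm}\label{lm:sigma}
Let $q_5$ and $q_6$ be conjugate. Then $p_5,p_6$ contribute $2$ to $\sigma$ if the
involution cut on $L$ by the conics through $q_1,\dots,q_4$ has real fixed points,
and they contribute $0$ otherwise.
\end{lm}

\begin{proof}
The pencil defines a real map $L\to\CP^1$ of degree $2$. The set $L\cap K_5$ is a
fibre over a non-real value, because $K_5\neq K_6$. If the critical points are
real, the map is equivalent to $z\mapsto z^2$, and this fibre meets both halves of
$L$. Otherwise each half of $L$ is mapped onto one half of $\CP^1$.
\end{proof}

\subsection{One conjugate pair}
Take $q_5,q_6$ as the circular points of a Euclidean plane, and pass to the sphere
by stereographic projection. Up to M\"obius transformations, including reflections,
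a configuration with $c=2$ becomes the following data:
\begin{itemize}
\item four non-coplanar points $q_1,\dots,q_4$ of the sphere, with the four circles
$K_i$ through three of them;
\item a circle $L$ missing these points;
\item a point $t\in L$, the former point at infinity, lying on no $K_i$.
\end{itemize}
The point $t$ corresponds to the only real point of $C$ on the line $p_5p_6$.

The circles $K_i$ cut the sphere into ten cells. There are four triangles $A_k$,
lying beyond the $k$-th face of the tetrahedron $q_1q_2q_3q_4$ only, and six lunes
$B_{kj}$, lying beyond the $k$-th and $j$-th faces. The triangle $A_k$ borders
$B_{kj}$ along an arc of $K_j$. The dual graph $\Theta$ is thus the $1$-skeleton of
a tetrahedron with every edge bisected, and $S_4$ acts on it as the full symmetry
group.

\begin{df}
A subtree of $\Theta$ is \emph{admissible} if no two of its edges cross the same
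circle $K_j$. A \emph{corner} of a subtree is a sector between consecutive edges at
one of its vertices. A vertex of degree $0$ or $1$ has one corner.
\end{df}

An admissible subtree contains at most two triangles, since both halves of two
adjacent edges of the tetrahedron would include two crossings of one circle. This
gives the following list. Each column is one $S_4$-orbit, and parentheses enclose
leaves attached to the preceding vertex. The last two rows count the orbits of
corners at triangles and at lunes.
\[
\begin{array}{l|ccccccccc}
&\scriptstyle A&\scriptstyle B&\scriptstyle AB&\scriptstyle BAB&\scriptstyle ABA
&\scriptstyle A(B,B,B)&\scriptstyle BABA&\scriptstyle ABA(B,B)&\scriptstyle BABAB\\ \hline
\text{subtrees}&4&6&12&12&6&4&24&12&12\\
\text{at triangles}&1&0&1&2&1&1&3&3&2\\
\text{at lunes}&0&1&1&1&1&1&3&2&2
\end{array}
\]
There are $82$ admissible subtrees with at least one edge, and $14+12$ orbits of
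corners.

\begin{prop}\label{prop:c2}
The configurations with $c=2$ in which $L$ does not separate $q_1,\dots,q_4$ form
$26$ classes. They correspond to the orbits of admissible subtrees with a marked
corner. The subtree, rooted at the vertex of the corner, is $T(C)$. We have
$\sigma=2$ if the root is a lune, and $\sigma=0$ if it is a triangle. The remaining
configurations with $c=2$ form $9$ classes.
\end{prop}

\begin{proof}
Forget $t$, and replace $L$ by an arbitrary plane of $\RP^3$ missing the $q_i$,
whether or not it meets the sphere. Modulo M\"obius transformations, the four
points range over an open half-plane. The plane ranges over one of eight open
simplices, according to the partition of the points which it defines. So we have a
space $X'$ with eight contractible components. Let $W_i$ be the set where the plane
is tangent to $K_i$. These hypersurfaces have normal crossings: this follows from
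Lemma~\ref{lm:indep} where the plane cuts a circle, and a plane tangent to the
sphere touches at most one $K_i$. In each component of $X'$, the planes tangent to
a given arc of $K_i$ form one wall or the empty set.

\emph{The partition $4+0$.} There are $12$ walls. On an intersection of two or more
walls, $L$ is a circle. View the disc which it bounds and which contains the $q_i$
as a hyperbolic plane. The circles tangent to $L$ are horocycles.

If $K_1$ and $K_2$ are horocycles, they are the two horocycles through $q_3$ and
$q_4$, and depend only on the distance between these points. Each is cut into three
arcs by $q_3$, $q_4$ and its centre on $L$. The points $q_2\in K_1$ and
$q_1\in K_2$ are arbitrary. This gives $9$ strata, lying in different pairs of
walls.

If $K_1,K_2,K_3$ are horocycles, fix their centres $s_1,s_2,s_3$. Then
$q_1,q_2,q_3$ are the mirror images of $q_4$ in the sides of the ideal triangle
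$s_1s_2s_3$, and $q_4$ is any point off these sides. This gives $4$ strata. On
$K_i$ the point $q_4$ lies between the other two points exactly when it lies
between the two sides issuing from $s_i$. So these strata lie in different triples
of walls.

The circle $L$ cannot touch all four $K_i$, for it would lie in the closure of one
cell, and a cell has at most three sides. Thus Lemma~\ref{lm:count} applies. With
the trivial group it gives $1+12+6\cdot9+4\cdot4=83$ chambers, each determined by
the set of arcs that $L$ crosses.

Since $L$ separates no two points, it meets each $K_i$ either twice in one arc or
not at all. The arcs crossed form a connected subgraph of $\Theta$ with at most
four edges. As $\Theta$ has no cycle shorter than six, they form an admissible
subtree. So each of the $82$ subtrees with an edge corresponds to exactly one
chamber, and the last chamber consists of the planes missing all $K_i$. In the last
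chamber, the circles lying in a given cell form a connected family, since each can
be shrunk to a point of the cell.

Now restore $t$. The circle $L$ bounds a neighbourhood of the subtree, and the arcs
into which the $K_i$ cut $L$ are its corners. The choice of $t$ is the choice of a
corner, which gives the $26$ classes. The chords do not cross, and their regions
form the same tree. The pseudoline is the component containing $t$, because it has
to meet the line $p_5p_6$.

In the Euclidean plane, $t$ is beyond the $i$-th face exactly when $q_i$ is inside
$K_i$. This happens for two indices if $q_1,\dots,q_4$ are in convex position, and
for one index otherwise. As $L$ does not separate the points, they are also convex
or not in $\RP^2\setminus L$. The involution of Lemma~\ref{lm:sigma} has real fixed
points exactly in the convex case. This gives the value of $\sigma$.

\emph{The partition $3+1$.} Let $L$ separate $q_4$ from the other points. There are
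three disjoint walls, all in $W_4$, and four chambers. In one chamber, $L$ visits
in turn the three triangles and three lunes around $q_4$. The stabilizer $S_3$ has
$2$ orbits on these six arcs. In the other three chambers, which are equivalent,
$L$ also makes an excursion from a triangle $A_k$ into $B_{k4}$. The stabilizer is
a reflection fixing two of the eight arcs, so it has $5$ orbits.

\emph{The partition $2+2$.} There are no walls. The circle $L$ visits four
triangles and four lunes alternately. The stabilizer is dihedral of order $8$ and
has $2$ orbits on the arcs. In all we obtain $2+5+2=9$ classes.
\end{proof}

\subsection{Two or three conjugate pairs}
Here we can take $q_3,\dots,q_6$ to be the points
$(\pm\sqrt{-1}:\pm\sqrt{-1}:1)$. They are the base points of the pencil
\[
x^2+z^2=\lambda(y^2+z^2),
\]
whose singular members are $\lambda=0,1,\infty$. The conjugate pairs span the lines
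$x=\pm y$. For $0<\lambda<1$ the members are nested ovals around $(0:1:0)$, and for
$\lambda>1$ they are nested ovals around $(1:0:0)$. The pencil is preserved by sign
changes of the coordinates and by $x\leftrightarrow y$.

\begin{prop}\label{prop:c4}
There are $8$ classes with $c=4$. They are distinguished by the pair
$(e,\sigma)$, which takes every value in $\{0,1,2\}\times\{0,2,4\}$ except $(2,0)$.
All of them have $l=3$.
\end{prop}

\begin{proof}
The conics $K_1,K_2$ are any two distinct ovals of the pencil, and $q_2\in K_1$,
$q_1\in K_2$ are arbitrary. The line $L$ must avoid these two points and be
transversal to the ovals; the condition that it differ from $x=\pm y$ has
codimension $2$. The ovals are disjoint, so the chords do not cross and $l=3$.

There are real circles through two points and tangent to a line exactly when the
line does not separate the points. By Lemma~\ref{lm:sigma}, $\sigma$ is therefore
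twice the number of lines $x=\pm y$ which meet the line $q_1q_2$ in the same
segment as $L$ does.

Suppose that the ovals are not nested. The lines $x=\pm y$ meet different segments,
so $\sigma=2$. The four common tangents are real, and the dual conics cut the dual
plane into five regions. Two consist of lines missing both ovals; they contain
$x=\pm y$ and are exchanged by a sign change. The other three contain $x=0$, $y=0$
and $z=0$, respectively, and the first two of them are exchanged by
$x\leftrightarrow y$. For each of these three lines, the sign changes act
transitively on the choices of arcs containing $q_1$ and $q_2$. So there is one
class for each of $e=2,1,0$.

Suppose that the ovals are nested. The lines meeting no oval, the outer oval only,
or both ovals form three connected regions. The first gives one class, with
$\sigma=4$. Each of the others gives two classes, according as $L$ does or does not
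cross the segment $q_1q_2$ inside the outer oval. These have $\sigma=0$ and
$\sigma=4$, respectively.
\end{proof}

\begin{prop}\label{prop:c6}
There is one class with $c=6$.
\end{prop}

\begin{proof}
Now $q_2=\bar q_1$, and general position means that $q_1$ lies on no real member of
the pencil. Exchanging $q_1$ and $q_2$ if necessary, we may assume that
$\operatorname{Im}\lambda(q_1)>0$. The set of such points is fibred over a
half-plane by smooth conics with four punctures, so it is connected. The line $L$
is any real line other than the three lines spanned by conjugate pairs, and these
lines also form a connected set.
\end{proof}

\section{Generic rational quintics in $\RP^2$}\label{s:final}

By Theorem~\ref{thm:real} and Propositions~\ref{prop:c2} to~\ref{prop:c6}, there
are
\[
36+57+26+9+8+1=137
\]
rigid isotopy classes. To compare them with isotopy types, we use the following
part of~\cite[Theorem~1.10]{IMR} and the remark that follows it.

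\begin{thm}[\cite{IMR}]\label{thm:IMR}
Generic real rational quintics with $(c,l)=(0,5)$, $(0,3)$ and $(2,3)$ have $41$,
$16$ and $9$ isotopy types, respectively. Those with $(c,l)=(2,5)$ and $e=0$ have
$8$ isotopy types.
\end{thm}

\begin{prop}\label{prop:iso}
The $57$ non-hexagonal classes correspond bijectively to the isotopy types with
$(c,l)=(0,5)$ or $(0,3)$. The last $9$ classes of Proposition~\ref{prop:c2}
correspond bijectively to the isotopy types with $(c,l)=(2,3)$.
\end{prop}

\begin{proof}
The hexagonal classes have $l=7$. So the $41+16$ isotopy types are all realized by
the other $57$ classes, and each is realized exactly once. The same argument
applies for $c=2$, where the first $26$ classes have $l=5$.
\end{proof}

\subsection{Maximally perturbable curves}

\begin{thm}\label{thm:M}
A maximally perturbable quintic $C$ has $c=0$. Its nodes have a cyclic order,
defined up to reversal, in which the pencil of lines through any one of them meets
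the other five. The tree $T(C)$ and this order determine the rigid isotopy class.
The classes correspond bijectively to the rooted subtrees of $\Gamma$ up to
automorphisms. For $e=0,1,\dots,6$ there are $9$, $11$, $7$, $5$, $2$, $1$, $1$
classes, respectively.
\end{thm}

\begin{proof}
Each real node adds at most one component to the perturbation, so $l\le7-c$ and
$c=0$. By Proposition~\ref{prop:iso}, the curve is hexagonal. By the observation
following Proposition~\ref{prop:cremona}, the order of the nodes is that of the
vertices of the hexagon. The nodes adjacent to the pseudoline have odd labels, so
the tree and the order determine the rooted subtree up to automorphisms. Now apply
Theorem~\ref{thm:real} and the table of rooted subtrees.
\end{proof}

\subsection{$(M-2)$-perturbable curves}

\begin{thm}\label{thm:M2}
An $(M-2)$-perturbable quintic has $c=0$ or $c=2$.
\begin{enumerate}
\item For $c=0$ there are $41$ classes, each determined by its isotopy type.
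\item For $c=2$ there are $26$ classes, which correspond to the admissible subtrees
of $\Theta$ with a marked corner, up to symmetry. The corner records the arc of the
pseudoline that meets the line through the imaginary nodes.
\item Of these $26$ classes, $12$ have $\sigma=2$. The other $14$ have $\sigma=0$,
and $1$, $4$, $6$, $3$ of them have $h_p=0,1,2,3$, respectively. Among curves with
$\sigma=0$, an isotopy type contains exactly two classes if $h_p=2$, and exactly
one otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Only the last sentence does not follow at once from Propositions~\ref{prop:c2}
and~\ref{prop:iso}. In the table of admissible subtrees, a tree rooted at a
triangle determines the orbit of the corner, with the following exceptions. Each of
the three rooted trees with $h_p=2$ has two orbits of corners, and so does
$ABA(B,B)$ rooted at its vertex of degree $3$.

By Brusotti's theorem the type~I perturbation is realized by a quintic, so by
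B\'ezout's theorem its four ovals are not nested. For $h_p=2$ the curve is thus
obtained from a pseudoline by attaching two chains of loops. The complement of the
pseudoline is a disc, and the chains are attached at two non-antipodal points of
its boundary. Such a figure is unique up to homeomorphism. So the two classes with
the same rooted tree are isotopic.

Finally, the last two columns of the table give $9$ classes with $e=0$, and $7$
different rooted trees. Two of these trees carry two classes each, one with
$h_p=2$ and one with $h_p=3$. The first pair is isotopic, and by
Theorem~\ref{thm:IMR} there are $8$ isotopy types. So the second pair is not
isotopic.
\end{proof}

\subsection{$(M-4)$-perturbable curves}

\begin{thm}\label{thm:M4}
An $(M-4)$-perturbable quintic has $c=0$, $2$ or $4$. For $c=0$ and $c=2$ there are
$16$ and $9$ classes, each determined by its isotopy type. For $c=4$ there are $8$
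classes, of which $2$, $3$, $3$ have $\sigma=0,2,4$, respectively. Each of these is
determined by its isotopy type and the signs of its elliptic nodes.
\end{thm}

\begin{proof}
Apply Propositions~\ref{prop:iso} and~\ref{prop:c4}. For the last statement, recall
that the sign of an elliptic node is the sign of its oval in the complex
orientation of the type~I perturbation. Rokhlin's formula for nodal quintics
(see~\cite{IMR}) reads
\[
\Lambda^+-\Lambda^-+2(\Pi^+-\Pi^-)=l-7+\sigma,
\]
where $\Lambda^\pm$ and $\Pi^\pm$ count the positive and negative ovals and nested
pairs of ovals. So the isotopy type and the signs determine both $e$ and $\sigma$.
\end{proof}

\subsection{$(M-6)$-perturbable curves}

\begin{thm}\label{thm:M6}
The $(M-6)$-perturbable quintics are exactly those with $c=6$, and they form one
rigid isotopy class.
\end{thm}

\begin{proof}
We have seen that every class with $c<6$ has $l\ge3$. A curve with $c=6$ has $l=1$,
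and Proposition~\ref{prop:c6} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} O.~Aichholzer, F.~Aurenhammer, H.~Krasser, \emph{Enumerating order
types for small point sets with applications}, Order \textbf{19} (2002), 265--281.

\bibitem{BH} I.~Biswas, J.~Huisman, \emph{Rational real algebraic models of
topological surfaces}, arXiv:math/0701402.

\bibitem{DM} S.~D'Mello, \emph{Rigid isotopy classification of real degree-4 planar
rational curves with only real nodes}, arXiv:1307.7456.

\bibitem{Do} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view},
Cambridge University Press, 2012.

\bibitem{FLT} S.~Fiedler-Le Touz\'e, \emph{Rational pencils of cubics and
configurations of six or seven points in $\RP^2$}, arXiv:1210.7146.

\bibitem{FZ} S.~Finashin, R.~A.~Zabun, \emph{Deformation classification of typical
configurations of 7 points in the real projective plane}, arXiv:1502.00693.

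\bibitem{IMR} I.~Itenberg, G.~Mikhalkin, J.~Rau, \emph{Rational quintics in the
real plane}, Trans. Amer. Math. Soc. \textbf{370} (2018), 131--196;
arXiv:1509.05228.

\bibitem{JP} A.~Jaramillo Puentes, \emph{Rigid isotopy classification of generic
rational curves of degree $5$ in the real projective plane}, arXiv:1804.04982.

\bibitem{Kh} V.~Kharlamov, \emph{Rigid isotopy classification of real plane curves
of degree $5$}, Funct. Anal. Appl. \textbf{15} (1981), 73--74.

\bibitem{Sa} R.~Salem, \emph{On some singular monotonic functions which are
strictly increasing}, Trans. Amer. Math. Soc. \textbf{53} (1943), 427--439.

\bibitem{VG} A.~Varchenko, I.~Gel'fand, \emph{Heaviside functions of a
configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987), 255--270.

\bibitem{Za} T.~Zaslavsky, \emph{Facing up to arrangements: face-count formulas for
partitions of space by hyperplanes}, Mem. Amer. Math. Soc., no.~154, 1975.

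\end{thebibliography}
\end{document}
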